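# Equivariant Chern classes and Cox rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the $C_p$-equivariant ordinary cohomology, in the extended grading, of $BU(n)$ and $BT^n$ for all $n$ and all primes $p$. The method also applies to every complex flag variety with a holomorphic $C_p$-action. We then show that in general no finite set of equivariant Chern classes generates the cohomology of $BU(n)$. For odd $p$ we determine exactly when one does. For $p=2$ the ring is finitely generated for $n\le3$ and not for $n\ge57$. The proof also shows that $\overline M_{0,n}/S_n$ is not a Mori dream space for $n\ge115$.

## 1. Introduction

Let $G=C_p$. Write $H_G^\Diamond(X)$ for the Costenoble–Waner ordinary cohomology of $X$, with Burnside coefficients and graded on $RO(\Pi X)$ [CW]. Let $\mathbb H$ be the cohomology of a point. The symbols $BU(n)$ and $BT^n$ denote equivariant classifying spaces, so $H_G^\Diamond(BU(n))$ is the ring of characteristic classes of complex $G$-bundles of rank $n$.

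### Previous results

Costenoble computed the cohomology of $BU(1)$ for every $p$ [C]. For $p=2$, the known calculations include finite projective spaces [CHT], $BU(2)$ [CH1], $BT^2$ [CH2] and quadrics [CH3]. There is also a mod 2 calculation for $BO(1)$ [BLMPT]. The answers for $BU(2)$ and $BT^2$ are finite presentations over $\mathbb H$. In the smaller $RO(G)$-grading, Ferland and Lewis proved a freeness theorem for even cell complexes, which does not determine the gradings of the generators [FL].

Costenoble and Hudson state the main open problem in [CH1]: "we would also like to know the cohomology of $BU(n)$ for every $n$, but we do not yet have the machinery to tackle that general problem." They single out the difficulty of finding generators, and they also ask about finite Grassmannians.

### Results

**Theorem A.** Let $X$ be $BU(n)$, $BT^n$, or a complex flag variety of any Lie type with a holomorphic $G$-action.

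1. In even gradings, $H_G^\Diamond(X)$ is the ring of pairs consisting of a Borel class and integral lifts of its leading terms along the fixed components (Theorem 2.1).
2. $H_G^\Diamond(X)$ is free over $\mathbb H$ in the sense of [FL], on generators in even gradings. Their dimensions and fixed dimensions are given by formula (3.1).

For the classifying spaces this turns the problem into one about polynomials. Put

$$R(BT^n)=\bigoplus_{d,\,(m_v)}\{f\in\mathbb F_p[x_1,\dots,x_n]:\ \deg f\le d,\ \operatorname{ord}_vf\ge m_v\text{ for all }v\in\mathbb F_p^n\},$$

where $d$ and the $m_v$ range over $\mathbb Z$. Define $R(BU(n))$ in the same way, using symmetric $f$ and symmetric $(m_v)$. For $n\ge2$, $R(BT^n)$ is the Cox ring of the blow-up of $\mathbb P^n$ at the points of $\mathbb F_p^n$. Such rings occur in Nagata's and Mukai's counterexamples to Hilbert's fourteenth problem; see [T].

**Theorem B.** For $X=BU(n)$ or $BT^n$, the $\mathbb H$-algebra $H_G^\Diamond(X)$ is finitely generated if and only if the $\mathbb F_p$-algebra $R(X)$ is.

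**Theorem C.** Let $X=BU(n)$ or $BT^n$.

1. For odd $p$, $H_G^\Diamond(X)$ is finitely generated over $\mathbb H$ if and only if $n=1$ or $(p,n)=(3,2)$.
2. For $p=2$, it is finitely generated if $n\le3$. It is not finitely generated for $BT^n$ with $n\ge7$, or for $BU(n)$ with $n\ge57$.

Thus the known finite presentations have no analogue in general rank. At $p=2$ we leave finite generation undecided for $BT^n$ with $4\le n\le6$ and for $BU(n)$ with $4\le n\le56$.

**Theorem D.** Over any algebraically closed field, $\overline M_{0,n}/S_n$ is not a Mori dream space if $n\ge115$, or if $n\ge86$ is even.

This question goes back to Hu and Keel [HK, §3] and is recorded as open in [BM, Remark 7.8]. I know of no earlier negative case. For $\overline M_{0,n}$ itself, negative answers are known for $n\ge134$ [CT], $n\ge10$ [CLTU], $n\ge8$ [M] and $n=7$ [B]. We do not use those results.

### Sources of ideas

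For $p=2$ and the classifying spaces, the pullback square in §2 appears in [CH1, §2]. Testing a basis on underlying spaces and fixed sets is the method of [CHT, CH1]. Using a generic fibre to find non-torsion line bundles over a finite field is Totaro's idea [T], and §5 is a symmetric version of his examples. The elliptic curve in §6 is the classical configuration curve of a spherical quadrilateral. Restriction of symmetric divisors to boundary strata is also used by Fedorchuk and Mellit [FM], for the F-conjecture.

## 2. The ring in even gradings

Call a simply connected $G$-CW complex $X$ *even* if:

- $X^G$ has finitely many components $X_i$, and at least one;
- each $X_i$ is simply connected, with free integral homology of finite type concentrated in even degrees;
- $H^*(X;\mathbb Z)$ is concentrated in even degrees and is a finitely generated permutation $G$-module in each degree.

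The spaces $BU(n)$ and $BT^n$ are even. So is a flag variety with a holomorphic action. Indeed, $G$ permutes its Schubert classes. Taking $G$-invariants in the surjection $\operatorname{Lie}\operatorname{Aut}(X)\to T_xX$ shows that each fixed component is homogeneous under a linear algebraic group, and so is again a flag variety.

### Gradings

For even $X$, a grading $\gamma\in RO(\Pi X)$ is a family $\gamma_i\in RO(G)$ with a common dimension and a common determinant character. Call $\gamma$ *even* if all $|\gamma_i|$ and $|\gamma_i^G|$ are even. Every grading is an even grading plus an element of $RO(G)$.

Let $\lambda$ be the standard complex character. An even grading can be written uniquely as $\gamma_i=\sum_{0\le k\le p/2}n_{ik}\lambda^k$. We use the resulting complex orientations and put

$$d=\sum_kn_{ik},\qquad m_i=n_{i0},\qquad \nu_i=\prod_{k\ge1}k^{n_{ik}}\in\mathbb F_p^\times .$$

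We use the following formal properties from [CW]. The theory is a multiplicative cohomology theory, with transfers, on $G$-spaces over $X$. Where $\gamma$ is constant, it is the $RO(G)$-graded theory. For even $\gamma$,

$$H_G^{\gamma+*}(Y\times EG)=H^{2d+*}(Y_{hG};\mathbb Z).$$

Write $H^*(BG)=\mathbb Z[t]/(pt)$, with $t=c_1(\lambda)$. A bar means: reduce modulo $p$ and set $t=1$.

### The point

Let $\alpha\in RO(G)$ be even, with invariants $(d,m,\nu)$. The Stong–Lewis calculation [L] can be stated as follows. The Borel map and the fixed-point map $\Phi$ embed $\mathbb H^\alpha$ in $H^{2d}(BG)\times H^{2m}(\mathrm{pt})$. The image consists of the pairs $(f,g)$ satisfying

$$\bar f=0\ \text{ if }m>0,\qquad \bar f=\nu\bar g\ \text{ if }m=0,\qquad\text{no condition if }m<0.\tag{2.1}$$

Also, $\mathbb H^\beta=0$ for any $\beta$ with $|\beta|<0$ and $|\beta^G|<0$.

### The formula

For $f\in H^{2d}(X_{hG})$, let $f_i\in H^*(X_i;\mathbb F_p)$ be the inhomogeneous class obtained by restricting to $X_i\times BG$ and applying the bar.

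**Theorem 2.1.** Let $X$ and $\gamma$ be even. Then $H_G^\gamma(X)$ is the group of pairs

$$(f,(g_i))\in H^{2d}(X_{hG};\mathbb Z)\times\prod_iH^{2m_i}(X_i;\mathbb Z)$$

such that, for every $i$,

$$f_i\equiv\nu_i\bar g_i\pmod{H^{>2m_i}(X_i;\mathbb F_p)}.$$

Products are computed componentwise.

*Proof.* The space $X$ is the homotopy pushout of $X^G\leftarrow X^G\times EG\to X\times EG$. Since $H^{2d-1}(X^G\times BG)=0$, Mayer–Vietoris gives

$$H_G^\gamma(X)=H^{2d}(X_{hG})\times_{H^{2d}(X^G\times BG)}H_G^\gamma(X^G).$$

Each $X_i$ has trivial action and free homology of finite type, so

$$H_G^\gamma(X_i)=\bigoplus_kH^{2k}(X_i)\otimes\mathbb H^{\gamma_i-2k}.$$

The grading $\gamma_i-2k$ has invariants $(d-k,m_i-k,\nu_i)$. Apply (2.1) for each $k$. Both projections are multiplicative. ∎

For $BU(n)$, the Borel ring is $\mathbb Z[t,x_1,\dots,x_n]^{S_n}/(pt)$. The fixed components are indexed by the $S_n$-orbits of $v\in\mathbb F_p^n$, and have cohomology $\mathbb Z[x]^{\operatorname{Stab}(v)}$. Restriction sends $x$ to $x+vt$. The condition in Theorem 2.1 therefore reads

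$$\bar f(v+x)=\nu_v\,\bar g_v(x)+(\text{terms of degree}>m_v),\tag{2.2}$$

where $g_v$ is homogeneous of degree $m_v$. For $BT^n$, omit the symmetry requirements.

*Example.* For $p=2$ and $BU(1)$, the classes of [C] are

$$\zeta_0=(1;0,1),\quad\zeta_1=(1;1,0),\quad c_\omega=(x;x,1),\quad c_{\chi\omega}=(x+t;1,x),$$

with $e^2=(t;1,1)$ and $\kappa=(0;2,2)$. His relation $\zeta_1c_{\chi\omega}=(1-\kappa)\zeta_0c_\omega+e^2$ can be read off componentwise.

## 3. Freeness in all gradings

Let $X$ be a finite even complex, $BU(n)$ or $BT^n$. Fix an even grading $\gamma$. Let $V$ be the degree zero part of $H^*(X_{hG})[t^{-1}]$. It is an $\mathbb F_p$-vector space with two filtrations:

$$F_s=t^{-s}H^{2s}(X_{hG}),\qquad N^k=\{f: f_i\in H^{\ge2(m_i+k)}(X_i;\mathbb F_p)\text{ for all }i\}.$$

Put $h(s,k)=\dim(F_s\cap N^k)$. For the classifying spaces, $V$ is the ring of polynomials, symmetric in the case of $BU(n)$, and $h(s,k)=\dim R(X)_{s,(m_v+k)}$.

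**Theorem 3.1.** The module $H_G^{\gamma+RO(G)}(X)$ is a direct sum of even shifts of $\mathbb H$ and of the cohomology of $G/e$. There is one summand of the second kind for each free orbit in a permutation basis of $H^*(X)$. The number of summands $\mathbb H$ whose generator has dimension $2s$ and fixed dimensions $2(m_i+k)$ is

$$h(s,k)-h(s-1,k)-h(s,k+1)+h(s-1,k+1).\tag{3.1}$$

*Proof.* **Step 1: the filtration $F$.** Write $H^{2s}(X)$ as the sum of a trivial module $T^s$ and a free $\mathbb Z[G]$-module. The Serre spectral sequence of $X_{hG}\to BG$ lies in even bidegrees, so it collapses. Hence restriction $\rho:H^{2s}(X_{hG})\to H^{2s}(X)^G$ is onto, with kernel the multiples of $t$.

On the spectral sequence, multiplication by $t$ is bijective in positive columns. In column zero it is onto, with kernel the norms. Also $t$ annihilates transfers. It follows that $F_s/F_{s-1}\cong T^s/p$.

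Moreover, suppose $v\in F_s$ and $y\in T^s$ have the same image in $T^s/p$. Then $v$ has a Borel lift $f$ with $\rho(f)=y$: take any lift and subtract a transfer.

**Step 2: the filtration $N$.** Put $L^k=\bigoplus_iH^{2(m_i+k)}(X_i;\mathbb Z)$. We claim that $\bigcap_kN^k=0$ and that leading terms give an isomorphism

$$N^k/N^{k+1}\cong L^k/p.\tag{3.2}$$

For finite $X$ this is the Borel localization theorem. For $BT^n$ it is the Chinese remainder theorem.

For $BU(n)$ only surjectivity needs proof. Choose a polynomial $\epsilon$ congruent to $1$ at $v$, and to $0$ at the other points of $\mathbb F_p^n$, to high order. Replace it by the product of its $\operatorname{Stab}(v)$-translates. Given a $\operatorname{Stab}(v)$-invariant polynomial $g$, sum the translates of $\epsilon(x)g(x-v)$ over $S_n/\operatorname{Stab}(v)$. The result has leading term $g$ at $v$ and vanishes to high order on the other orbits.

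**Step 3: the generators.** For each $(s,k)$, choose a basis of a complement of $F_{s-1}\cap N^k+F_s\cap N^{k+1}$ in $F_s\cap N^k$. Its size is (3.1). Together these form a basis $\{v_j\}$ of $V$ compatible with both filtrations. Let $(s_j,k_j)$ be the index of $v_j$. Only finitely many $j$ have $s_j$, or $k_j$, below a given bound.

The map $SL_r(\mathbb Z)\to SL_r(\mathbb F_p)$ is onto. So, after rescaling the $v_j$, their images in each $T^s/p$ lift to a $\mathbb Z$-basis $\{y_j\}$ of $T^s$. Choose Borel lifts $f_j$ with $\rho(f_j)=y_j$.

For the same reason, there are $\mathbb Z$-bases $\{g_j\}$ of the $L^k$ and scalars $c_j\in\mathbb F_p^\times$ such that the leading term of $v_j$ on $X_i$ is $c_j\nu_i\bar g_{j,i}$. Changing the sign of $g_j$, we may assume $1\le c_j\le p/2$. Put

$$\alpha_j=k_j\lambda^0+(s_j-d-k_j-1)\lambda+\lambda^{c_j}.$$

By Theorem 2.1, $u_j=(f_j,g_j)$ is a class in grading $\gamma+\alpha_j$. Also choose a homogeneous $\mathbb Z[G]$-basis $\{w_l\}$ of the free part of $H^*(X)$.

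**Step 4: they form a basis.** For a based $G$-complex $Z$ and $\alpha\in RO(G)$, define

$$\Psi_Z:\bigoplus_j\tilde H_G^{\alpha-\alpha_j}(Z)\oplus\bigoplus_l\tilde H^{|\gamma+\alpha|-|w_l|}(Z)\longrightarrow H_G^{\gamma+\alpha}(X\times Z,X\times *)$$

by $z\mapsto u_j\times z$ on the first sum and $z\mapsto\operatorname{tr}(w_l\times z)$ on the second. For each $\alpha$ the sums are finite, uniformly in $Z$. So $\Psi$ is a map of cohomology theories satisfying the wedge axiom.

It is an isomorphism for $Z=G_+$, because the $y_j$ and the translates of the $w_l$ form a basis of $H^*(X)$. It is therefore an isomorphism for $Z=EG_+$.

Now take $Z=\tilde EG$ and write $M^\star=\tilde H^\star_G(\tilde EG)$. The second sum vanishes. The cells of $(X,X^G)$ are free, so the target is $\bigoplus_iH^*(X_i)\otimes M^\star$.

Euler classes of representations without trivial summands act invertibly on $M^\star$. In particular, $M^\beta=0$ whenever $|\beta^G|<0$. For even $\beta$, let $a(\beta)$ be the invertible operator given by the Euler class of the nontrivial part of $\beta$. By (2.1), a class $z\in\mathbb H^\beta$ acts as zero if $|\beta^G|>0$, and as $\Phi(z)a(\beta)$ if $|\beta^G|=0$. Thus $u_j|_{X_i}$ acts as

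$$g_{j,i}\otimes a(\gamma_i)a(\alpha_j)+(\text{terms of higher degree in }H^*(X_i)).$$

So $\Psi_{\tilde EG}$ is block triangular with respect to $k$, with finitely many nonzero blocks. Its diagonal blocks are invertible because the $g_j$ are bases of the $L^k$.

The cofibration $EG_+\to S^0\to\tilde EG$ now shows that $\Psi_{S^0}$ is an isomorphism. ∎

This proves Theorem A. It also explains the summand of type $G/e$ found in [CH3] for quadrics of type (B,B): there $G$ exchanges the two middle Schubert classes.

## 4. Proof of Theorem B

Let $X=BU(n)$ or $BT^n$, put $R=R(X)$, and let $H^{ev}$ be the even part of the cohomology. By Theorem 3.1, $H_G^\Diamond(X)=\mathbb H\cdot H^{ev}$. By (2.2), the rule $\theta(f,g)=\bar f$ defines multiplicative surjections $H_G^\gamma(X)\to R_{d,(m_v)}$.

Suppose $H_G^\Diamond(X)$ is finitely generated over $\mathbb H$. We can choose the generators even, and they then generate $H^{ev}$ over $\mathbb H^{ev}$. The ring $\theta(\mathbb H^{ev})$ is spanned by the constant $1$ in the degrees $(d,(m,\dots,m))$ with $d\ge0\ge m$. It has two generators, so $R$ is finitely generated.

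Conversely, suppose $R$ is finitely generated. Consider the following rings, graded on the even $\gamma$:

$$\tilde R=\bigoplus_\gamma R_{d,(m_i)},\qquad U=\bigoplus_\gamma H^{2d}(X),\qquad P=\bigoplus_\gamma\prod_iH^{2m_i}(X_i).$$

Each is finitely generated, being a Laurent extension of a finitely generated ring or a finite product of such extensions. They receive the maps $\theta,\rho,\Phi$ from $H^{ev}$, where $\Phi(f,g)=g$.

The map $\theta$ is onto. By Theorem 2.1, $\rho$ is onto after inverting $\xi=(1,0)\in\mathbb H^{\lambda-2}$. By (3.2), $\Phi$ is onto after inverting $a=(t,1)\in\mathbb H^\lambda$. Choose a finitely generated graded subring $A\subset H^{ev}$, containing $\xi$ and $a$, with the same three properties.

An element of $\ker\theta$ in grading $\gamma$ has the form $(pf,pg)$. For large $k$, choose $u\in A^{\gamma+k(\lambda-2)}$ with $\rho(u)=\rho(f)$, and $u'\in A^{\gamma+k\lambda}$ with $\Phi(u')=g$. By (2.1) there are classes

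$$\tau=(p,0)\in\mathbb H^{k(2-\lambda)},\qquad\kappa=(0,p)\in\mathbb H^{-k\lambda}.$$

Since $pt=0$, we have $(pf,pg)=\tau u+\kappa u'$. Hence $H^{ev}=\mathbb H^{ev}A$, and $A$ generates $H_G^\Diamond(X)$ over $\mathbb H$. ∎

Finite generation passes to the subring supported on a subgroup of the grading group, which we call a *Veronese subring*. It also passes to invariants of finite groups, and it is unaffected by extending the ground field. Consequently:

$$R(BT^n)\text{ finitely generated}\ \Longrightarrow\ R(BU(n))\text{ and }R(BT^{n-1})\text{ finitely generated}.\tag{4.1}$$

For the second conclusion, use the surjection that sets $x_n=0$.

## 5. A criterion, and the odd primes

In §§5–6 we work over an algebraically closed field $k$.

**Lemma 5.1.** Let $\pi:M\to B$ be a surjective morphism of smooth projective varieties, equivariant for a finite group $\Gamma$, whose generic fibre $C$ is a curve. Suppose there are $\Gamma$-invariant divisors $P,\delta$ such that $P|_C$ has positive degree, while $\delta|_C$ has degree zero and infinite order in $\operatorname{Pic}C$.

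Then no finitely generated monoid of effective classes on $M$ contains a positive multiple of the class of every $\Gamma$-invariant effective divisor.

*Proof.* By Riemann–Roch there is an $N>0$ such that $(NP+j\delta)|_C$ is an effective class for every $j\in\mathbb Z$. So $NP+j\delta$ is linearly equivalent, modulo vertical divisors, to an effective divisor on $M$. The sum of its $\Gamma$-translates is invariant and effective, and restricts to $|\Gamma|(NP+j\delta)|_C$.

A nonzero effective class on $C$ has positive degree. So finitely many effective classes span a cone in $\operatorname{Pic}C\otimes\mathbb R$ whose slices of fixed degree are bounded. The classes $(NP+j\delta)|_C$ have fixed degree and are unbounded. ∎

**Proof of Theorem C(1).** For $n=1$, factoring polynomials shows that $R$ is generated by finitely many elements with $d\le1$.

For $(p,n)=(3,2)$, we use [T, Theorem 5.2]. It concerns the blow-up of $\mathbb P^2$ at nine distinct rational points forming the intersection of two cubics. Let $a$ count their collinear triples and $b$ their partitions into three such triples. The Cox ring is finitely generated if and only if $8-a+b=0$. For $\mathbb F_3^2$ we have $a=12$ and $b=4$. Now apply (4.1).

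In the remaining cases it suffices, by (4.1), to show that $R(BU(n))$ is not finitely generated. Choose $S\subset\mathbb F_p$ containing $1$, and let $M$ be the blow-up of $\mathbb P^n$ at $S^n$. The $n$ forms $\prod_{u\in S}(x_i-ut)$ cut out $S^n$ transversally. They define an $S_n$-equivariant morphism $M\to\mathbb P^{n-1}$, and each exceptional divisor $E_v$ is a section. Put $P=E_{(1,\dots,1)}$.

Suppose $R(BU(n))$ is finitely generated. Then so is its Veronese subring with $m_v=0$ outside $S^n$. The degrees of the nonzero homogeneous elements of this subring form a finitely generated monoid of effective classes on $M$. Multiplying the translates of a section shows that it contains a positive multiple of every invariant effective divisor. It remains to find $\delta$ as in Lemma 5.1.

*Case $n\ge3$.* Take $S=\{\pm1\}$ and $\delta=E_{(1,\dots,1)}-E_{(-1,\dots,-1)}$. Put $s=x_1^2-1$ and $u_i=(x_i^2-1)/s$. The functions $u_2,\dots,u_n$ are coordinates on the base. Setting $y=x_1x_2x_3$ maps $C$ onto the elliptic curve

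$$y^2=(1+s)(1+u_2s)(1+u_3s).$$

The divisor $\delta$ pushes forward to $(Q)-(-Q)$, where $Q=(0,1)$. Every elliptic curve over $k$ with a point of order greater than two is a specialization of this pair: translate the point to $s=0$ and rescale. Such points have unbounded order, so $Q$ has infinite order. Hence so does $\delta|_C$.

*Case $n=2$, $p\ge5$.* Take $S=\{0,\pm1\}$ and $\delta=E_{(1,1)}-E_{(0,0)}$. A reducible cubic in the pencil contains a line through three base points. So the kernel of $\operatorname{Pic}M\to\operatorname{Pic}C$ is generated by the fibre class and the classes of these lines. The lines are the three rows, three columns and two diagonals of the grid, since the integer determinants testing collinearity have absolute value at most $4$.

Define $\operatorname{Pic}M\to\mathbb Z$ by sending the hyperplane class to $0$ and $E_{(u,v)}$ to the element of $\{0,\pm1\}$ congruent to $u+v$ modulo $3$. This kills the fibre class and all eight lines, and it sends $\delta$ to $-1$. So $\delta|_C$ has infinite order.

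Theorem B completes the proof. ∎

## 6. Moduli of rational curves, and the prime 2

Write $D_T$ for the boundary prime divisor of $\overline M_{0,r}$ separating $T$ from its complement. A *boundary divisor* is an integer combination of these. They generate the Picard group. For $\mathfrak S\subset S_r$, put

$$\mathcal B(r,\mathfrak S)=\bigoplus_DH^0(\overline M_{0,r},D)^{\mathfrak S},$$

where $D$ runs over the invariant boundary divisors. This ring is finitely generated exactly when the Cox ring of $\overline M_{0,r}/\mathfrak S$ is.

**Theorem 6.1.** In every characteristic, the following rings are not finitely generated:

- (a) $\mathcal B(8,1)$;
- (b) $\mathcal B(n+1,S_n)$ for $n\ge57$;
- (c) $\mathcal B(n,S_n)$ for $n\ge115$ and for even $n\ge86$.

Part (c) is Theorem D.

### An elliptic fibration

Let $M=\overline M_{0,8}$ and $P_i=\{2i-1,2i\}$. Let $\pi:M\to(\overline M_{0,4})^4$ record the cross-ratios of

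$$P_1\cup P_2,\quad P_2\cup P_3,\quad P_3\cup P_4,\quad P_4\cup P_1.$$

It is equivariant for the group $(\mathbb Z/2)^4$ of swaps within the pairs.

**Lemma 6.2.** The map $\pi$ satisfies the hypotheses of Lemma 5.1 for every subgroup $\Gamma\subset(\mathbb Z/2)^4$.

*Proof.* On a general marked line, choose a coordinate $x$ with $P_1=(0,\infty)$ and a coordinate $y$ with $P_4=(0,\infty)$. Scale them so that they are related by $b(x,y)=0$, where

$$b(x,y)=1+x+y+qxy.$$

Write $P_2=(x,\alpha x)$ in the first coordinate and $P_3=(y,\beta y)$ in the second. Then $q,\alpha,\beta,x,y$ are birational coordinates on $M$. Three of the cross-ratios are $q,\alpha,\beta$. The fourth is $c/((1-\alpha)(1-\beta)(q-1))$, where

$$b(x,y)\,b(\alpha x,\beta y)=c\,xy.\tag{6.1}$$

Over $k(q,\alpha,\beta)$, this is a pencil of curves of bidegree $(2,2)$ in $\mathbb P^1\times\mathbb P^1$ with eight distinct base points. Its generic member is therefore regular, and it is the generic fibre $C$ of $\pi$.

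We claim that $\mathcal O(1,-1)|_C$ has infinite order. Otherwise, by semicontinuity, some $\mathcal O(N,-N)$ with $N>0$ has a nonzero section on the member $c=0$. That member is the union of the graphs of the Möbius transformations

$$M_1=\begin{pmatrix}-1&-1\\q&1\end{pmatrix},\qquad M_2=\begin{pmatrix}-\beta&-1\\q\alpha\beta&\alpha\end{pmatrix}.$$

Each matrix trivializes $\mathcal O(N,-N)$ along its graph. The graphs meet at the eigenlines of $M_1^{-1}M_2$, where the trivializations differ by the $N$th power of the eigenvalue. A nonzero section thus forces the ratio of the eigenvalues to be a root of unity. But this matrix has trace $(q+q\alpha\beta-\alpha-\beta)/(q-1)$ and determinant $\alpha\beta$. So $\operatorname{tr}^2/\det$ is nonconstant and the ratio is transcendental. This proves the claim.

Let $P$ and $P'$ be the pullbacks of the full boundary of $\overline M_{0,4}$ under the forgetful maps retaining $P_2\cup P_4$ and $P_1\cup P_3$. Both are invariant. On $C$ the first map is the degree two function

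$$\frac{(x+1)(q\alpha x+1)}{(qx+1)(\alpha x+1)}$$

of $x$. So $P|_C=\mathcal O(6,0)$, and symmetrically $P'|_C=\mathcal O(0,6)$. Take $\delta=P-P'$. ∎

### Making sections symmetric

In case (b), let $Y=\overline M_{0,n+1}$ and partition $[n]=\{1,\dots,n\}$ into seven blocks $B_i$ of sizes

$$(K_i)=(2,2,3,3,9,9,n-28).$$

In case (c), let $Y=\overline M_{0,n}$ and use eight blocks, of sizes

$$(2,2,3,3,9,9,29,n-57)\quad\text{or}\quad(2,2,3,3,9,9,\tfrac n2-14,\tfrac n2-14),$$

in the two stated ranges respectively. Let $\Gamma\subset(\mathbb Z/2)^4$ be the group of permutations of the blocks that preserve sizes. Let $\Pi\subset S_n$ be the stabilizer of the partition. The sizes have the following property:

$$\text{Two unions of blocks with the same cardinality differ by an element of }\Gamma.\tag{6.2}$$

Indeed, the numbers $2i+3j$ with $0\le i,j\le2$ are $0,2,3,\dots,8,10$. They are distinct, and no two differ by $9$ or $18$. The first six sizes total $28$, and each later new size exceeds the sum of all smaller sizes.

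Define $\iota:M\to Y$ by attaching, at the $i$th marked point, a fixed smooth rational curve marked by $B_i$. In case (b), the eighth point becomes the extra marking.

Call $D_T$, with $T\subset[n]$, *good* if $T$ is a union of blocks. Only good boundary components meet $\iota(M)$, and each $D_{B_i}$ contains $\iota(M)$.

**Lemma 6.3.** Let $D$ be a $\Gamma$-invariant boundary divisor on $M$, and let $0\ne h\in H^0(M,D)^\Gamma$. Put $K=\prod K_i$. There are an $S_n$-invariant boundary divisor $D'$ on $Y$ with $\iota^*\mathcal O(D')\cong\mathcal O(KD)$, and a section in $H^0(Y,D')^{S_n}$ that does not vanish identically on $\iota(M)$.

*Proof.* **A weight function.** For distinct $a,b\in[n]$, put $c_{ab}=1$ if they lie in different blocks. Put $c_{ab}=1-\frac{n-1}{K_i-1}$ if both lie in $B_i$. Every row sum is zero. So, with $N_0>0$ clearing denominators,

$$w=\prod_{a\ne b}(x_a-x_b)^{N_0c_{ab}}$$

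is a $\Pi$-invariant unit on the interior of $Y$. Writing $t_i=|T\cap B_i|$, we have

$$\operatorname{ord}_{D_T}w=N_0\Big(|T|(|T|-1)-(n-1)\sum_it_i\frac{t_i-1}{K_i-1}\Big).$$

The last sum is at most $|T|$, with equality exactly when $T$ is a union of blocks.

Let $A$ be the largest $S_n$-invariant boundary divisor with $A\le\operatorname{div}w$. The effective divisor $Z=\operatorname{div}w-A$ contains no good component. It contains every other component in the $S_n$-orbit of a good one.

**Extending $h$.** For each choice of one marking from every block, let $\phi:Y\to M$ be the forgetful map retaining those markings, and the extra marking in case (b). Then $\phi\iota=\mathrm{id}$. Put

$$\tilde h=\prod_\phi\phi^*h,\qquad\tilde D=\sum_\phi\phi^*D.$$

Both are $\Pi$-invariant. By (6.2), good components in the same $S_n$-orbit have equal coefficients in $\tilde D$. We can therefore choose an $S_n$-invariant boundary divisor $D''$ that agrees with $\tilde D$ on good components and is at least $\tilde D$ on orbits containing no good component.

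Put $D'=D''-NA$. Then

$$\operatorname{div}(w^N\tilde h)+D'=(\operatorname{div}\tilde h+\tilde D)+(D''-\tilde D+NZ).$$

For large $N$, the last bracket is effective, contains $Z$, and is disjoint from $\iota(M)$. So $w^N\tilde h$ is a $\Pi$-invariant section of $D'$ whose restriction to $M$ has zero divisor $K(\operatorname{div}h+D)$.

**Symmetrizing.** Let $\sigma\in S_n\setminus\Pi$. Some $\sigma^{-1}B_i$ is not a block. By (6.2) it is not a union of blocks either, so $Z$ contains $D_{\sigma^{-1}B_i}$. Hence the section $\sigma(w^N\tilde h)$ vanishes on $D_{B_i}$, and so on $\iota(M)$. The invariant section

$$\sum_{\sigma\in S_n/\Pi}\sigma(w^N\tilde h)$$

therefore has the same restriction to $M$ as $w^N\tilde h$. ∎

**Proof of Theorem 6.1.** Part (a) follows from Lemmas 5.1 and 6.2 with $\Gamma=1$.

In (b) or (c), suppose there are finitely many homogeneous generators. Restrict them along $\iota$ and discard those that vanish identically. The classes of the remaining ones generate a monoid $\Sigma$ of effective classes on $M$.

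Any homogeneous element with nonzero restriction has its restricted class in $\Sigma$, because some monomial in its expression has nonzero restriction. Every $\Gamma$-invariant effective divisor on $M$ has a multiple of the form $\operatorname{div}h+D$ as in Lemma 6.3, by multiplying translates. So $\Sigma$ contains a positive multiple of its class. This contradicts Lemmas 5.1 and 6.2. ∎

### Return to characteristic classes

**Lemma 6.4.** Let $p=2$ and $n\ge3$. If $R(BT^n)$ is finitely generated, then so is $\mathcal B(n+1,1)$ in characteristic $2$. The same holds for $R(BU(n))$ and $\mathcal B(n+1,S_n)$.

*Proof.* Take the marked points to be $x_0=0,x_1,\dots,x_n$. Put $\Delta=\prod_{0\le a\ne b\le n}(x_a-x_b)$. For $T\subset[n]$, let $\operatorname{ord}_T$ denote multiplicity at the indicator vector $1_T\in\mathbb F_2^n$. This is the order in $\epsilon$ along the arc $x=1_T+\epsilon y$, with $y$ generic.

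Let $h$ be a nonzero regular function on $M_{0,n+1}$. It is an element of $k[x][\Delta^{-1}]$ of degree zero. If $|T|\in\{0,1,n\}$, the arc tends to the generic point of $M_{0,n+1}$, so $\operatorname{ord}_Th=0$.

Otherwise the arc tends to the generic point of $D_T$. A local equation for $D_T$ there is

$$\frac{(x_a-x_b)(x_c-x_d)}{(x_a-x_c)(x_b-x_d)},\qquad a,b\in T,\quad c,d\notin T.$$

It has order two along the arc. Thus $\operatorname{ord}_Th=2\operatorname{ord}_{D_T}h$.

Conversely, suppose $h\in k[x][\Delta^{-1}]$ has $\deg h\le0$, and $\operatorname{ord}_Th\ge0$ whenever $|T|\in\{0,1,n\}$. The condition for $T=\emptyset$ makes $h$ homogeneous of degree zero. So $h$ is a function on $M_{0,n+2}$, the extra marked point being $\infty$.

In Kapranov's model $\mathbb P^{n-1}$ of this space [K], consider the points $1_T$ with $|T|\in\{1,n\}$. Their exceptional divisors are the $n+1$ sections of the map forgetting $\infty$. Thus $h$ has no pole on the generic fibre of that map, and it is pulled back from $M_{0,n+1}$.

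For $D=\sum b_TD_T$, we conclude that

$$H^0(\overline M_{0,n+1},D)=\{h\in k[x][\Delta^{-1}]:\deg h\le0,\ \operatorname{ord}_Th\ge-2b_T\text{ for all }T\},$$

where $b_T=0$ for $|T|\in\{0,1,n\}$. Regard $\Delta$ as an element of $R$, with its exact degree and multiplicities. The displayed equality identifies $\mathcal B$ with a Veronese subring of $(R\otimes k)[\Delta^{-1}]$, in both cases. ∎

Theorem 6.1, Lemma 6.4, (4.1) and Theorem B prove the negative assertions of Theorem C(2).

## 7. Rank three at the prime 2

By (4.1) and Theorem B, it remains to prove that $R(BT^3)$ is finitely generated for $p=2$. We use a covering lemma.

**Lemma 7.1.** Assign integers $d_1,d_2,d_3\ge0$ to the three directions in $\mathbb F_2^2$. Put $d=\sum d_i$, and write $d_{uv}$ for the number assigned to the direction of the line $uv$. Suppose integers $m_u$ satisfy

$$m_u\le d,\qquad m_u+m_v\le d+d_{uv}\ \ (u\ne v),\qquad\sum_um_u<2d.$$

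Then one can choose $d_i$ lines in each direction $i$, with repetition, covering every $u$ at least $m_u$ times.

*Proof.* Increase $m$ until it is maximal subject to these inequalities. We claim that $\sum m_u=2d-1$.

Otherwise every point occurs in a tight inequality of one of the first two kinds. Take a minimal cover of the four points by tight singletons and pairs. Its components are singletons or stars. On a star with centre $u$ and $j$ leaves, the sum of $m$ is at least $jd-(j-1)m_u\ge d$. So two or more components give $\sum m\ge2d$. A single component has one leaf in each direction and gives $\sum m=4d-2m_u\ge2d$. Both are impossible.

Label the points $0,1,2,3$ so that $0i$ has direction $i$. Add $1$ to $m$ at a suitable point to obtain $c$ with $c_0+c_i\equiv d+d_i\pmod2$ for $i=1,2$. Since $\sum c=2d$, the corresponding congruence holds for all six pairs. By parity, $c$ still satisfies the pair inequalities. Therefore

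$$k_i=\tfrac12(c_0+c_i-d+d_i)$$

is an integer between $0$ and $d_i$. Take $k_i$ copies of the line $0i$ and $d_i-k_i$ copies of its parallel. These cover each $u$ exactly $c_u$ times. ∎

**Proposition 7.2.** Prescribe multiplicities either at the seven points of $\mathbb P^2(\mathbb F_2)$, or at the eight affine points of $\mathbb P^3(\mathbb F_2)$. Every form over $\mathbb F_2$ with at least these multiplicities is a sum of products of linear forms, each product having at least these multiplicities.

*Proof.* Induct on the degree $d$ of the form $f\ne0$. We may take the prescribed numbers $m$ to be its exact multiplicities. If a linear form divides $f$, divide and apply induction. So assume none does.

It then suffices to match $f$ on one hyperplane by a sum of admissible products, since the difference is divisible by a linear form.

*The plane.* If $m=0$, use monomials. Otherwise choose a line $L$ through a point $P$ with $m_P>0$. The sum of $m$ along any line is at most $d$. Hence its sum over the four points outside $L$ is at most $2(d-m_P)<2d$.

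The restriction $f|_L$ is a sum of products $\prod\ell_i^{d_i}$, where $\ell_i$ vanishes at the $i$th point of $L$ and $d_i\ge m_i$. Lemma 7.1, applied to the complement of $L$, lifts each such product to an admissible one.

*Three-space.* Apply the plane case to the restriction of $f$ to an affine plane. A line contains at most two of its four affine points, so the sum of $m$ over these points is at most $2d$.

Suppose first that this sum is less than $2d$ for some plane $A$. Let $Q$ be the parallel plane and $L$ their common line at infinity. For distinct affine points $u,v\in A$, the form $f$ vanishes to order at least $m_u+m_v-d$ along the line $uv$. So $f|_Q$ has at least that multiplicity at $uv\cap L$.

By the plane case, $f|_Q$ is a sum of products satisfying these conditions on $L$ and the prescribed conditions on $Q$. Consider one such product, with $d_0$ factors $L$ and $d_i$ affine lines in direction $i$. Then

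$$d_0+d_{uv}\ge m_u+m_v-d.$$

So Lemma 7.1 applies on $A$, with multiplicities $m_u-d_0$ and total $d-d_0$. Lift each factor $L$ to the plane $A$. Lift each affine line to the plane spanned by it and one of the parallel lines supplied by the lemma. The resulting product is admissible.

Otherwise the sum equals $2d$ on every affine plane, which forces $m_v=d/2$ for all $v$. On an affine plane $Q$, an admissible product then has no factor at infinity and uses parallel lines equally often. It is thus a product of quadrics $\ell(\ell+t)$. Each of these lifts to a quadric through all eight points, giving an admissible lift. ∎

Hence $R(BT^3)$ is generated by the linear forms, with their exact multiplicities, and eight copies of the constant $1$, each with $d=0$ and a single $m_v=-1$. This completes the proof of Theorem C. ∎
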